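\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{An elementary approach to categorified canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the canonical functions that Fock and Goncharov attach to laminations on a triangulated surface without punctures. A theorem of Allegretti expresses their coefficients as Euler characteristics of transverse quiver Grassmannians. We give a short proof based on the Ptolemy relation, linear algebra, and two standard properties of the Euler characteristic. Transversality is taken in Dupont's original sense. We show that the Ext-vanishing condition used in Allegretti's paper is equivalent to Dupont's when no closed curve of the lamination crosses an arc more than once, and that it makes the formula false in all other cases.
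\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Canonical bases and quiver Grassmannians}

Since the work of Caldero and Chapoton~\cite{CC}, the coefficients of many distinguished functions on cluster varieties have been interpreted as Euler characteristics of varieties of submodules. This paper concerns such an interpretation for the canonical basis of Fock and Goncharov~\cite{FG1,FG2}.

Let $\Sigma=(\mathbb{S},\mathbb{M})$ be a marked bordered surface without punctures, and let $T$ be an ideal triangulation. Each arc $j$ of $T$ determines a coordinate $X_j$ on the cluster Poisson variety of~$\Sigma$. We write $\Gamma_T$ for the lattice with basis $\mathbf{e}_j$ indexed by these arcs, and we put $X_{\mathbf{d}}=\prod_jX_j^{d_j}$. Fock and Goncharov defined a set $\mathcal{A}(\mathbb{Z}^t)$ of laminations on $\Sigma$ and, for each $\ell$ in this set, a Laurent polynomial $\mathbb{I}(\ell)$ in the~$X_j$. These functions form a basis of the algebra of regular functions when $|\mathbb{M}|>1$~\cite{A}, and they have been identified with theta functions~\cite{MQ}. We will need neither fact.

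\subsection{The main result}

Allegretti~\cite{A} associates to $\ell$ a module $M_{T,\ell}$ over the Jacobian algebra of~$T$. It is the direct sum of a string module for each open curve of $\ell$ and a band module for each closed curve. The band module $M$ of a curve of weight $k$ is built from a Jordan block of size~$k$, so it has a filtration
\[
0=M_0\subset M_1\subset\dots\subset M_k=M
\]
by smaller band modules. Following Dupont~\cite{Dupont} (see also~\cite{CDE}, Section~2.2), we call a submodule $N\subseteq M$ \emph{transverse} unless $M_1\subseteq N\subseteq M_{k-1}$. Let $\Gr^\circ_{\mathbf{d}}(M_{T,\ell})$ be the constructible set of submodules of dimension vector $\mathbf{d}$ whose projection to each band summand is transverse. With this meaning of transversality, the main theorem of~\cite{A} (Theorems~1.2 and~4.28 there) reads as follows.

\begin{theorem}
\label{thm:main}
For every ideal triangulation $T$ and every $\ell\in\mathcal{A}(\mathbb{Z}^t)$, we have
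\begin{equation}
\label{eqn:main}
\mathbb{I}(\ell)=\sum_{\mathbf{d}\in\Gamma_T,\,i\in\mathbb{Z}}(-1)^i\dim_{\mathbb{C}}H^i\bigl(\Gr^\circ_{\mathbf{d}-\mathbf{h}}(M_{T,\ell}),\mathbb{C}\bigr)\cdot X_{\mathbf{d}}.
\end{equation}
Here $H^i$ is singular cohomology in the analytic topology, and $\mathbf{h}=\mathbf{a}(\ell)-\udim M_{T,\ell}\in\Gamma_T$, where $a_j(\ell)$ is half the weighted intersection number of $\ell$ with the arc~$j$.
\end{theorem}

\subsection{Formulation in terms of extensions}

Dupont introduced his condition for affine quivers, where it is equivalent to the vanishing of $\Ext^1(N,M/N)$ by a theorem of Cerulli Irelli, Dupont, and Esposito~\cite{CDE}. Definition~4.13 of~\cite{A} adopts this vanishing, over the path algebra of the quiver of~$T$, as the definition for all surfaces. Let $\Gr^{\Ext}_{\mathbf{d}}(M_{T,\ell})$ be the set obtained by imposing this condition on the projections to the band summands. The two definitions are not interchangeable.

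\begin{theorem}
\label{thm:ext}
Let $T$ and $\ell$ be as above, with the curves of $\ell$ in minimal position.
\begin{enumerate}
\item If each closed curve of $\ell$ meets each arc of $T$ at most once, then $\Gr^{\Ext}_{\mathbf{d}}(M_{T,\ell})=\Gr^\circ_{\mathbf{d}}(M_{T,\ell})$ for all~$\mathbf{d}$.
\item Otherwise, formula~\eqref{eqn:main} with $\Gr^{\Ext}$ in place of $\Gr^\circ$ is false for every choice of~$\mathbf{h}$.
\end{enumerate}
\end{theorem}

Thus the theorem of~\cite{A}, read with the definition printed there, needs a correction. A small counterexample is given in Section~\ref{sec:example}. The step that fails is Lemma~4.21 of~\cite{A}, whose proof asserts that extensions lift from the surface to an annulus. Our two theorems prove the printed statement in every case where it is true, and the corrected statement for all laminations, with the same modules and the same cohomology theory.

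\subsection{Relation to earlier work}

For open curves, the argument of~\cite{A} relies on the separation formula~\cite{FZ}, the matrix formulas of~\cite{MW}, the description of $\mathbf{g}$-vectors by shear coordinates~\cite{Reading}, and the mutation theory of representations of quivers with potential~\cite{DWZ,L2}. For closed curves, it relies on the theorems of~\cite{Dupont,CDE}, which use Auslander--Reiten theory, and on the work of Haupt~\cite{Haupt}. One can avoid mutations by comparing Haupt's formula with combinatorial cluster expansions, as in~\cite{BZ} for arcs and~\cite{GLS} for arcs and loops of weight one. Higher weights then call for a further input, such as Haupt's closed formula for bands or the formula for almost split sequences~\cite{CC,DG}.

Our proof uses none of these results. It consists of three short calculations, each of which builds on earlier ideas.

The first (Lemma~\ref{lem:arc}) expands the function of an arc. After rescaling by square roots of Penner's $h$-lengths~\cite{Penner}, the Ptolemy relation becomes an addition, and the polynomial and the vector $\mathbf{h}$ appear together. Expansions by $2\times2$ matrices are well known~\cite{FG1,MW,ADSS,KY}, and the state sum for loops is also used in~\cite{A}.

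The second (Lemma~\ref{lem:unfold}) unfolds a string or band. The statement is due to Haupt~\cite{Haupt}, as is the method of iterated torus actions, which extends that of Cerulli Irelli~\cite{CI}; see also~\cite{JS}. We replace Haupt's separate constructions of gradings for trees and bands by one comparison of Betti numbers, in the spirit of the tower argument of~\cite{Papa}.

The third (Lemma~\ref{lem:jordan}) treats Jordan blocks. The resulting Chebyshev recursion is known for affine quivers~\cite{CZ,Dupont}. We use the map of Caldero and Chapoton~\cite{CC} attached to a short exact sequence. Images of such maps are described in~\cite{CEFR} using Auslander--Reiten theory. Here we find the image by choosing a hyperplane.

\subsection{Structure of the paper}

In Section~\ref{sec:functions}, we recall the definition of $\mathbb{I}(\ell)$ and expand it in coordinates. In Section~\ref{sec:representations}, we compute the Euler characteristics and prove Theorem~\ref{thm:main}. In Section~\ref{sec:ext}, which is not needed for that proof, we compare the two notions of transversality and prove Theorem~\ref{thm:ext}.

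\section{Canonical functions on surfaces}
\label{sec:functions}

\subsection{Triangulations and coordinates}

Our conventions are those of~\cite{A}. The surface $\mathbb{S}$ is compact, connected, and oriented, and the finite set $\mathbb{M}\subset\partial\mathbb{S}$ is nonempty and meets every boundary component. The boundary is oriented counterclockwise, that is, with the surface on its left. The \emph{edges} of $T$ are its arcs and the boundary segments.

The quiver $Q=Q(T)$ has the arcs of $T$ as vertices. It has an arrow $i\to j$ for each triangle in which the arc $j$ follows the arc $i$ counterclockwise. As there are no punctures, each arc borders two different triangles, and $Q$ has no loops or 2-cycles. The Jacobian algebra is the quotient of $\mathbb{C}Q$ by the products of two arrows lying in one triangle, and all sufficiently long paths vanish in it~\cite{L1}.

We recall the coordinates of~\cite{FG1}. A decorated twisted $SL_2$-local system assigns to two distinct marked points $x,y$ of the universal cover a number $A_{xy}=A_{yx}$, the determinant of their decorations. These determinants satisfy the \emph{Ptolemy relation}
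\[
A_{xz}A_{yw}=A_{xy}A_{zw}+A_{xw}A_{yz}\qquad(x,y,z,w\text{ in cyclic order}).
\]
If an arc or boundary segment $\gamma$ has a lift joining $x$ and~$y$, then $A_\gamma=A_{xy}$. The functions $A_i$ of the edges of $T$ are birational coordinates. It therefore suffices to check identities when all $A_i$ are positive, and we always take positive square roots.

Suppose that a path crosses a lift of the arc $j$ from a triangle $lry$ into a triangle $lrz$, with $l$ on its left and $r$ on its right. Then the cluster coordinate of $j$ is
\begin{equation}
\label{eqn:X}
X_j=\frac{A_{rz}A_{ly}}{A_{lz}A_{ry}}.
\end{equation}

\subsection{Measured laminations}

An \emph{integral lamination} $\ell$ is a finite collection of disjoint, simple, noncontractible curves $c$ with integer weights~$w_c$. Each curve is either closed or \emph{open}, with endpoints in $\partial\mathbb{S}\setminus\mathbb{M}$. A negative weight is allowed only on a curve cutting off a disk with one marked point, and the total weight of the endpoints on each boundary segment is zero. Curves are taken up to homotopy, homotopic curves may be merged by adding their weights, and curves of weight zero may be deleted. We represent $\ell$ so that its open curves have weight $\pm1$ and its closed curves are pairwise nonhomotopic and have positive weight.

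For an open curve $c$, let $\gamma(c)$ be the arc or boundary segment obtained by sliding both endpoints counterclockwise to the next marked points. It is a boundary segment if $w_c<0$. For a closed curve, put $\gamma(c)=c$. All curves are taken in minimal position with respect to~$T$. Let $\bmu(c)\in\Gamma_T$ count the crossings of $c$ with the arcs of~$T$, and let $\bdelta(c)\in\Gamma_T$ count those of $\gamma(c)$ in the interior of~$\mathbb{S}$. In particular, $\bdelta(c)=0$ if $\gamma(c)$ is an edge of~$T$. The set $\mathcal{A}(\mathbb{Z}^t)$ consists of the laminations for which
\[
\mathbf{a}(\ell)=\frac12\sum_cw_c\,\bmu(c)
\]
is integral.

Orient $\gamma(c)$, and let $j_1,\dots,j_s$ be the arcs it crosses, in order. Put
\[
D_j=\begin{pmatrix}X_j&0\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Let $E_m$ be $L$ or $R$ according as $\gamma(c)$ turns left or right between $j_m$ and~$j_{m+1}$. If $c$ is closed, indices are read modulo~$s$, and the monodromy around $c$ is represented by
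\[
\rho(c)=X_{-\bdelta(c)/2}\,P_c,\qquad P_c=D_{j_1}E_1\cdots D_{j_s}E_s.
\]

\begin{definition}
The \emph{canonical function} of $\ell$ is
\[
\mathbb{I}(\ell)=\prod_{c\text{ open}}A_{\gamma(c)}^{w_c}\prod_{c\text{ closed}}\Tr\bigl(\rho(c)^{w_c}\bigr).
\]
\end{definition}

\subsection{State sums}

\begin{definition}
The \emph{crossing quiver} $C=C(c)$ has vertices $1,\dots,s$. It has an arrow $m\to m+1$ if $E_m=R$, and an arrow $m+1\to m$ if $E_m=L$. We put
\[
F_c=\sum_S\prod_{m\in S}X_{j_m},
\]
where $S$ runs over the sets of vertices that no arrow of $C$ leaves. If $s=0$, then $F_c=1$.
\end{definition}

Each arrow of $C$ follows an arrow of~$Q$, so $m\mapsto j_m$ extends to a morphism of quivers $f:C\to Q$.

\begin{lemma}
\label{lem:state}
If $c$ is closed, then $\Tr P_c=F_c$ and $\det P_c=X_{\bdelta(c)}$. If $c$ is open and $s\geq1$, then $F_c$ is the sum of the entries of the row vector $(1,1)D_{j_1}E_1\cdots E_{s-1}D_{j_s}$.
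\end{lemma}

\begin{proof}
Expand the matrix product, and let $S$ be the set of $m$ for which the first diagonal entry of $D_{j_m}$ is used. The zero entry of $R$ excludes the case $m\in S$, $m+1\notin S$. The zero entry of $L$ excludes the case $m+1\in S$, $m\notin S$. The determinant is immediate.
\end{proof}

\subsection{Arc functions}

To the corner at $x$ of a triangle $t=xyz$ of the lifted triangulation, we attach the number
\[
\theta_x^t=\sqrt{\frac{A_{yz}}{A_{xy}A_{xz}}}.
\]
It is invariant under deck transformations, and
\begin{equation}
\label{eqn:edge}
A_{xy}\,\theta_x^t\,\theta_y^t=1.
\end{equation}
If a path crosses $j$ from $t$ into $t'$, with the endpoint $l$ of $j$ on its left and $r$ on its right, then~\eqref{eqn:X} gives
\begin{equation}
\label{eqn:cross}
\theta_l^{t'}=X_j^{1/2}\theta_l^t,\qquad\theta_r^{t'}=X_j^{-1/2}\theta_r^t.
\end{equation}
For a marked point $p$, let $b_p$ be the oriented boundary segment that ends at~$p$. Let $\theta_p$ be the number attached to the corner at this end of~$b_p$.

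\begin{lemma}
\label{lem:arc}
If $c$ is an open curve from $b_p$ to $b_q$, then
\[
A_{\gamma(c)}\,\theta_p\,\theta_q=X_{\bmu(c)/2-\bdelta(c)}\,F_c.
\]
\end{lemma}

\begin{proof}
Work in the universal cover, where $\gamma=\gamma(c)$ runs from $p$ to $q$ through triangles $t_0,\dots,t_s$. If $s=0$, let $t_0$ be a triangle with side~$\gamma$. We first show that
\begin{equation}
\label{eqn:arc}
A_{pq}\,\theta_p^{t_0}\,\theta_q^{t_s}=X_{-\bdelta(c)/2}\,F_c.
\end{equation}
For $s=0$ this is~\eqref{eqn:edge}, so let $s\geq1$. In each triangle $t_m$, give every vertex $x\neq p$ the value $u_x=A_{px}\theta_p^{t_0}\theta_x^{t_m}$. We follow the row vector $(u_l,u_r)$ of values at the left and right ends of the arc being crossed.

In $t_0$ this vector is $(1,1)$ by~\eqref{eqn:edge}. Crossing $j_m$ multiplies it by $X_{j_m}^{-1/2}D_{j_m}$ by~\eqref{eqn:cross}. In the new triangle $t_m=lrz$, dividing the Ptolemy relation $A_{pz}A_{lr}=A_{pl}A_{rz}+A_{pr}A_{lz}$ by $\sqrt{A_{lr}A_{rz}A_{lz}}$ shows that
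\[
u_z=u_l+u_r.
\]
A left turn therefore replaces the vector by $(u_l,u_z)=(u_l,u_r)L$, and a right turn replaces it by $(u_z,u_r)=(u_l,u_r)R$. In $t_s$ we have $z=q$, so \eqref{eqn:arc} follows from Lemma~\ref{lem:state}.

Now draw $c$ as follows. It leaves $b_p$ and turns around $p$, with $p$ on its right, until it reaches~$t_0$. It follows $\gamma$ to~$t_s$, and then turns around $q$, with $q$ on its left, until it reaches~$b_q$. This path meets each lifted arc at most once, so it is in minimal position. Its first and last portions thus account for the crossings $\bmu(c)-\bdelta(c)$. Applying~\eqref{eqn:cross} along them gives
\[
\theta_p\,\theta_q=X_{(\bmu(c)-\bdelta(c))/2}\,\theta_p^{t_0}\,\theta_q^{t_s}.
\]
Together with~\eqref{eqn:arc}, this proves the lemma.
\end{proof}

\subsection{The general case}

\begin{proposition}
\label{prop:expansion}
Put $\mathbf{h}=\mathbf{a}(\ell)-\sum_cw_c\,\bdelta(c)$. Then
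\[
\mathbb{I}(\ell)=X_{\mathbf{h}}\prod_{c\text{ open}}F_c\prod_{c\text{ closed}}\Tr\bigl(P_c^{w_c}\bigr).
\]
\end{proposition}

\begin{proof}
Substitute Lemma~\ref{lem:arc} into the definition of~$\mathbb{I}(\ell)$. Each $\theta_p$ cancels because the total weight on $b_p$ is zero. An open curve of weight $-1$ has $F_c=1$. For a closed curve we have $\bmu(c)=\bdelta(c)$, so $\rho(c)=X_{\bmu(c)/2-\bdelta(c)}P_c$. The monomials multiply to~$X_{\mathbf{h}}$.
\end{proof}

\section{Representations and their Grassmannians}
\label{sec:representations}

\subsection{The module of a lamination}

Given a morphism of quivers $f:C\to Q$ and a representation $V$ of~$C$, the representation $f_*V$ has the space $\bigoplus_{f(x)=j}V(x)$ at~$j$. An arrow of $Q$ acts on it by the sum of the maps of its preimages.

Let $C$ be the crossing quiver of a curve $c$ of~$\ell$. If $c$ is open, let $V_1$ be the representation of $C$ with $\mathbb{C}$ at each vertex and identity maps. The \emph{string module} of $c$ is $M_c=f_*V_1$.

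If $c$ is closed, fix $\lambda\in\mathbb{C}^*$. Let $V_k$ have $\mathbb{C}^k$ at each vertex, a Jordan block $\phi=\lambda+\nu$ with $\nu$ nilpotent on one arrow, and the identity on the other arrows. The \emph{band module} of $c$ is $M_c=f_*V_k$ with $k=w_c$. For $m\leq k$, we identify $V_m$ with the subrepresentation of $V_k$ given by $\ker\nu^m$ at each vertex. Then $V_m/V_n\cong V_{m-n}$ for $n\leq m$.

\begin{definition}
Let $M_{T,\ell}=\bigoplus_cM_c$, with projections~$\pi_c$. For a representation $M$, let $\Gr_{\mathbf{d}}(M)$ be the projective variety of subrepresentations of dimension vector~$\mathbf{d}$. A submodule $N$ of a band module $M_c=f_*V_k$ is \emph{transverse} unless
\[
f_*V_1\subseteq N\subseteq f_*V_{k-1}.
\]
The transverse submodules form an open set $\Gr^\circ_{\mathbf{d}}(M_c)\subseteq\Gr_{\mathbf{d}}(M_c)$. We let $\Gr^\circ_{\mathbf{d}}(M_{T,\ell})$ be the set of $N\in\Gr_{\mathbf{d}}(M_{T,\ell})$ such that $\pi_c(N)$ is transverse for every closed curve~$c$.
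\end{definition}

The last set is defined by rank conditions, so it is constructible. Note also that $\udim M_{T,\ell}=\sum_cw_c\,\bdelta(c)$, since $\bdelta(c)=0$ when $w_c<0$. Hence the vectors $\mathbf{h}$ in Theorem~\ref{thm:main} and Proposition~\ref{prop:expansion} agree.

\subsection{Euler characteristics}

Let $\chi$ denote the Euler characteristic of singular cohomology, and put
\[
F(M)=\sum_{\mathbf{d}}\chi(\Gr_{\mathbf{d}}(M))X_{\mathbf{d}},\qquad
F^\circ(M)=\sum_{\mathbf{d}}\chi(\Gr^\circ_{\mathbf{d}}(M))X_{\mathbf{d}}.
\]
For a representation of a quiver mapping to~$Q$, each vertex is given the variable of its image. Besides the K\"unneth formula, we use two standard facts.
\begin{enumerate}
\item[(E1)] Let $\mathbb{C}^*$ act linearly on finitely many vector spaces, and let $Y$ be an invariant constructible subset of a product of their Grassmannians. Then $\chi(Y)=\chi(Y^{\mathbb{C}^*})$.
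\item[(E2)] For complex quasi-projective varieties, $\chi$ is additive over finite partitions into locally closed subvarieties. If $Y\to Z$ is a surjective morphism whose fibers are affine spaces, then $\chi(Y)=\chi(Z)$.
\end{enumerate}
Fact~(E1) is the fixed point formula for the circle $S^1\subset\mathbb{C}^*$ (\cite{Bredon}, Chapter~III, Section~10). It applies because $Y$ and $Y^{S^1}=Y^{\mathbb{C}^*}$ are semialgebraic and there are finitely many isotropy groups. For~(E2), see~\cite{Fulton}, Section~4.5, and~\cite{Dimca}, Section~4.1.

\subsection{Unfolding strings and bands}

\begin{definition}
Let $C$ be a finite quiver whose underlying graph is a segment or a circle. A morphism $f$ from $C$ to a quiver without loops is a \emph{reduced walk} if distinct arrows with a common vertex have distinct images and, in the case of a circle, $f$ is not a repetition of a shorter closed walk.
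\end{definition}

The morphism from a nonempty crossing quiver to $Q(T)$ is a reduced walk. Indeed, consecutive arrows lie in different triangles, and a noncontractible simple closed curve is not homotopic to a proper power (\cite{FM}, Proposition~1.4).

\begin{lemma}
\label{lem:betti}
If a reduced walk $f$ is not injective, then the first Betti numbers satisfy $b_1(f(C))>b_1(C)$.
\end{lemma}

\begin{proof}
Suppose $b_1(f(C))\leq b_1(C)$. If $C$ is a segment, then $f(C)$ is a tree, and a walk in a tree without backtracking is injective. If $C$ is a circle, then $f(C)$ has no vertex of valence one, so it is a circle. A reduced walk goes around it exactly once.
\end{proof}

\begin{lemma}
\label{lem:unfold}
For any reduced walk $f:C\to Q$ in any quiver $Q$ without loops, and any representation $V$ of~$C$, we have $F(f_*V)=F(V)$.
\end{lemma}

\begin{proof}
Replace $Q$ by the image of $f$, and argue by induction on $|C_0|-|Q_0|$, the difference of the numbers of vertices. If $f$ is injective there is nothing to prove. Otherwise, by Lemma~\ref{lem:betti}, the map $H^1(Q,\mathbb{Z})\to H^1(C,\mathbb{Z})$ has nonzero kernel. Thus there is an integer function $\omega$ on the arrows of $Q$ which is not a coboundary, and a function $g:C_0\to\mathbb{Z}$, such that
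\[
\omega(f(a))=g(y)-g(x)\qquad\text{for every arrow }a:x\to y\text{ of }C.
\]
As $\omega$ is not a coboundary, $g$ is nonconstant on some fiber of~$f$.

Let $z\in\mathbb{C}^*$ act on $V(x)$ by~$z^{g(x)}$. Conjugation by $z$ multiplies the action of an arrow $b$ on $f_*V$ by~$z^{\omega(b)}$, so $\mathbb{C}^*$ acts on each $\Gr_{\mathbf{d}}(f_*V)$. The fixed points are the graded subrepresentations. These are exactly the subrepresentations of $f'_*V$, where $f'=(f,g)$ is the lift of $f$ to the quiver with vertices $Q_0\times\mathbb{Z}$ and an arrow $(i,n)\to(j,n+\omega(b))$ for each $b:i\to j$ and $n\in\mathbb{Z}$. The walk $f'$ is reduced because it lifts~$f$, and its image has more vertices than~$Q$. By~(E1) and induction, $F(f_*V)=F(f'_*V)=F(V)$.
\end{proof}

For any curve $c$, a subrepresentation of $V_1$ is the same as a set of vertices that no arrow leaves. Hence
\begin{equation}
\label{eqn:rankone}
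F(f_*V_1)=F(V_1)=F_c.
\end{equation}
This settles the case of string modules.

\subsection{Band modules}

Let $c$ be a closed curve, and write $\bdelta=\bdelta(c)$.

\begin{lemma}
\label{lem:jordan}
For $k\geq2$, we have $F(V_k)=F(V_1)F(V_{k-1})-X_{\bdelta}F(V_{k-2})$.
\end{lemma}

\begin{proof}
Send a subrepresentation $N\subseteq V_k$ to the pair $(U,W)=(N\cap V_1,N+V_1)$. We claim that a pair of subrepresentations $U\subseteq V_1\subseteq W\subseteq V_k$ fails to arise exactly when
\begin{equation}
\label{eqn:missing}
U=0\quad\text{and}\quad W\supseteq V_2.
\end{equation}
If such a pair came from $N$, then $N\cap V_2$ would be a complement to $V_1$ in~$V_2$. This is impossible, as $\phi$ has only one eigenline $K=\ker\nu$.

Consider any other pair. By changing bases at the vertices by powers of~$\phi$, we can move the Jordan block to any chosen arrow $a:x\to y$. This preserves each $V_m$ and at worst replaces $\phi$ by its inverse, which is again a single Jordan block and which we again write as $\phi=\lambda+\nu$. For a hyperplane $H\subset\mathbb{C}^k$ complementary to~$K$, put
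\[
N(v)=U(v)\oplus(W(v)\cap H)
\]
at every vertex~$v$. Then $N(v)\cap K=U(v)$ and $N(v)+K=W(v)$, and these subspaces are preserved by the identity arrows. It remains to choose $a$ and $H$ so that $\phi(W(x)\cap H)\subseteq N(y)$.
\begin{enumerate}
\item Suppose $U\neq0$. Since all maps of $V_k$ are invertible, we can choose $a$ with $U(y)=K$. Then $N(y)=W(y)$, and any $H$ will do.
\item Suppose $W\not\supseteq V_2$. For the same reason, we can choose $a$ with $W(x)\not\supseteq\ker\nu^2$. As $K\subseteq W(x)$, this implies $K\not\subseteq\nu W(x)$, so we can choose $H\supseteq\nu W(x)$. Then $\lambda+\nu$ maps $W(x)\cap H$ into $W(y)\cap H$.
\end{enumerate}
This proves the claim.

The map $N\mapsto(U,W)$ is a morphism on each locally closed set where $\udim N$ and $\udim U$ are fixed. A nonempty fiber is the affine space of splittings of $W/U\to W/V_1$, and $\udim N=\udim U+\udim(W/V_1)$. By~(E2), we can therefore compute $F(V_k)$ from the pairs that arise. All pairs together contribute $F(V_1)F(V_k/V_1)$, and the pairs~\eqref{eqn:missing} contribute $X_{\bdelta}F(V_k/V_2)$.
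\end{proof}

\begin{proposition}
\label{prop:band}
If $c$ is a closed curve of weight $k\geq1$, then $F^\circ(M_c)=\Tr(P_c^k)$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be the eigenvalues of~$P_c$. By Lemma~\ref{lem:state} and~\eqref{eqn:rankone}, we have $\alpha+\beta=F(V_1)$ and $\alpha\beta=X_{\bdelta}$. Since $F(V_0)=1$, Lemmas~\ref{lem:unfold} and~\ref{lem:jordan} give
\[
F(f_*V_m)=\alpha^m+\alpha^{m-1}\beta+\dots+\beta^m\qquad(m\geq0).
\]
For $k=1$ every submodule is transverse, and we are done. For $k\geq2$ the nontransverse submodules correspond to the submodules of $f_*V_{k-1}/f_*V_1\cong f_*V_{k-2}$. Hence, by~(E2),
\[
F^\circ(M_c)=F(f_*V_k)-\alpha\beta\,F(f_*V_{k-2})=\alpha^k+\beta^k.\qedhere
\]
\end{proof}

\subsection{Categorification of canonical functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbb{C}^*$ scale the summands $M_c$ of $M_{T,\ell}$ by distinct characters. This action does not change the projections $\pi_c(N)$, so it preserves $\Gr^\circ_{\mathbf{d}}(M_{T,\ell})$. Its fixed points there are the direct sums of submodules $N_c\subseteq M_c$ in which $N_c$ is transverse for every closed~$c$. By~(E1), the K\"unneth formula, equation~\eqref{eqn:rankone}, and Proposition~\ref{prop:band},
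\[
F^\circ(M_{T,\ell})=\prod_{c\text{ open}}F(M_c)\prod_{c\text{ closed}}F^\circ(M_c)
=\prod_{c\text{ open}}F_c\prod_{c\text{ closed}}\Tr\bigl(P_c^{w_c}\bigr).
\]
Proposition~\ref{prop:expansion} now gives $\mathbb{I}(\ell)=X_{\mathbf{h}}F^\circ(M_{T,\ell})$, which is~\eqref{eqn:main}.
\end{proof}

\section{Transversality and extensions}
\label{sec:ext}

We now prove Theorem~\ref{thm:ext}. All extension groups are taken over the path algebra $\mathbb{C}Q$, as in~\cite{A}. Recall from~\cite{Ringel} that $\Ext^1(N,N')$ is the cokernel of the map
\begin{equation}
\label{eqn:complex}
\bigoplus_i\Hom(N(i),N'(i))\longrightarrow\bigoplus_{a:i\to j}\Hom(N(i),N'(j))
\end{equation}
sending $(g_i)$ to $(N'(a)g_i-g_jN(a))$.

\subsection{Curves meeting each arc at most once}

The next statement implies the first part of Theorem~\ref{thm:ext}. It can be deduced from~\cite{CDE}, but we include a direct proof.

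\begin{proposition}
Suppose the closed curve $c$ meets each arc at most once. Then $N\subseteq M_c$ is transverse if and only if $\Ext^1(N,M_c/N)=0$.
\end{proposition}

\begin{proof}
The curve passes through each triangle at most once, so $C$ is a full subquiver of~$Q$. We may thus compute~\eqref{eqn:complex} over~$C$, with $M=M_c=V_k$. By the trace pairing, the dual of $\Ext^1(N,M/N)$ consists of the families of maps $\eta_a:M(y)\to M(x)$, one for each arrow $a:x\to y$, which kill $N(y)$, take values in $N(x)$, and satisfy
\[
\sum_{a\text{ leaving }v}\eta_aM(a)=\sum_{a\text{ entering }v}M(a)\eta_a
\]
at every vertex~$v$. Let $\epsilon_a=\pm1$ record whether $a$ agrees with the orientation of~$c$. The displayed equations say that the formulas $\psi_x=\epsilon_a\eta_aM(a)$ and $\psi_y=\epsilon_aM(a)\eta_a$ assign a single map to each vertex. Since every $M(a)$ is invertible, we obtain
\[
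\Ext^1(N,M/N)^*\cong\{\psi\in\End(V_k):\im\psi\subseteq N\subseteq\ker\psi\}.
\]
Now $\End(V_k)=\mathbb{C}[\nu]$. Every nonzero $\psi$ has $\im\psi\supseteq V_1$ and $\ker\psi\subseteq V_{k-1}$, with equalities for $\psi=\nu^{k-1}$. Hence this space is nonzero exactly when $V_1\subseteq N\subseteq V_{k-1}$.
\end{proof}

\subsection{Curves meeting an arc more than once}

\begin{lemma}
\label{lem:failure}
Suppose the closed curve $c$ meets some arc more than once. Put $M=M_c$, and let $N_i$ be the submodule generated by~$M(i)$. Then $\Ext^1(N_i,M/N_i)\neq0$ for some arc~$i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:betti}, the graph $f(C)$ has a vertex of valence at least three. Two of the arrows at this vertex lie in the same triangle. This triangle therefore gives arrows $a:1\to2$, $b:2\to3$, $e:3\to1$ of $Q$ with $M(a)\neq0$ and $M(b)\neq0$. The paths $ba$ and $eb$ act by zero on~$M$.

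We cannot have both $N_1(3)=M(3)$ and $N_3(1)=M(1)$. Otherwise the nonzero space $M(1)$ would be spanned by images of arbitrarily long paths, and these act by zero.

If $N_1(3)\neq M(3)$, modify $N_1\oplus M/N_1$ by adding to the action of $b$ a map $N_1(2)\to(M/N_1)(3)$ which is nonzero on $\im M(a)$. The path $ba$ acts nontrivially on the resulting extension, so it does not split.

If $N_3(1)\neq M(1)$, modify $N_3\oplus M/N_3$ by adding to the action of $e$ a map $N_3(3)=M(3)\to(M/N_3)(1)$ which is nonzero on $\im M(b)\subseteq\ker M(e)$. Since $(M/N_3)(3)=0$, this increases the rank of~$e$. Again the extension does not split.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:ext}]
Choose $c$ and $i$ as in Lemma~\ref{lem:failure}. Let $N\subseteq M_{T,\ell}$ be generated by $M_{T,\ell}(i)$, and put $\mathbf{d}=\udim N$. Any submodule of dimension vector $\mathbf{d}$ contains $M_{T,\ell}(i)$ and hence equals~$N$. Since $\pi_c(N)=N_i$, the set $\Gr^{\Ext}_{\mathbf{d}}(M_{T,\ell})$ is empty. On the other hand, for each closed curve $c'$, the projection $\pi_{c'}(N)$ either is zero or contains the whole nonzero space $M_{c'}(i)$. In both cases it is transverse, so $\Gr^\circ_{\mathbf{d}}(M_{T,\ell})$ is a point.

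The generating polynomials of $\Gr^{\Ext}$ and $\Gr^\circ$ are therefore different. Both have constant term~$1$, so neither is a Laurent monomial times the other. The assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{An example}
\label{sec:example}

Let $\Sigma$ be a one-holed torus with one marked point, and let $\ell$ be the closed curve $c$ parallel to the boundary, with weight one. Any triangulation has four arcs, and $c$ crosses each of them twice. Thus $\ell\in\mathcal{A}(\mathbb{Z}^t)$ and $\udim M_c=(2,2,2,2)$. The curve makes seven turns in one direction around the marked point, and one turn in the other direction in the triangle containing the boundary segment. Hence $C$ has a single sink. If $j$ is the corresponding arc, then $X_j$ has coefficient $1$ in~$F_c$.

Exactly one arrow of $Q$ leaves~$j$, since the arrow in the boundary triangle enters it. For a submodule $N$ of dimension vector $\mathbf{e}_j$ and $N'=M_c/N$, the map~\eqref{eqn:complex} therefore has the form $\mathbb{C}\to\mathbb{C}^2$ and cannot be surjective. So $\Gr^{\Ext}_{\mathbf{e}_j}(M_c)$ is empty, whereas $\Gr^\circ_{\mathbf{e}_j}(M_c)$ is a point, as~\eqref{eqn:main} requires.

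\end{document}
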